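\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\de}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Locking of Sound Rays and Non-Existence of Nonlinear Pure Tones for the Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study shock-free time-periodic motions of an inviscid gas with variable entropy in a closed tube. For every entropy profile with smooth even periodic extension and for a generic separable equation of state, we prove that the characteristics of any such motion, of any amplitude, have irrational rotation number. It follows that generically no continuous branch of periodic solutions bifurcates from any acoustic mode. We also find non-resonant modes near which there is no periodic solution at all. This answers in the negative the question whether non-resonant acoustic modes always continue to nonlinear pure tones, and it contradicts a theorem stated by Temple and Young. The equation of state in the counterexample may agree with the polytropic law to infinite order at the ambient pressure. The polytropic law itself is not covered.
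\end{abstract}

\section{Introduction}

A gas at rest in a closed tube has a sequence of acoustic modes, i.e. of solutions $\vp(x)\cos\om t$ to the linearized Euler equations. Such a mode is said to continue to a nonlinear pure tone if, for all small amplitudes $\al$, the Euler equations have a shock-free time-periodic solution with pressure
\begin{equation}\label{tone}
p(x,t)=\bar p+\al\vp(x)\cos\om t+O(\al^2).
\end{equation}
For Hamiltonian ODEs the Lyapunov center theorem continues every non-resonant mode in this way. The question is whether the same is true in gas dynamics.

If the entropy is constant, then all modes are resonant, and periodic sound waves break and decay (see \cite{Lax,GL}). An entropy gradient removes the resonances, and the echoes which it produces can balance the steepening. This was seen in weakly nonlinear models by Majda, Rosales and Schonbek \cite{MRS} and by Pego \cite{Pego}, and more recently in computations \cite{KetR}. For the full equations Temple and Young \cite{TY09,TY10,TY11} formulated the continuation of a mode as a bifurcation problem with small divisors and loss of derivatives.

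Such problems are usually solved only for a Cantor set of amplitudes, as in the work of Craig and Wayne \cite{CW} on semilinear wave equations, and a Nash--Moser framework for gas dynamics was proposed in \cite{TY15}. However, the preprints \cite{TY23,TY24} state that no amplitudes have to be removed. According to \cite[Theorem 1.4]{TY24}, for every genuinely nonlinear separable equation of state, every non-resonant mode continues to a family \eqref{tone}. In \cite[Theorem 1.3]{TY23} this is stated without separability.

We will show that this is not so. The obstruction is a frequency locking phenomenon. A sound ray which travels back and forth through a periodic flow is a periodically forced oscillator, and its round trip time can lock to a rational multiple of the period. If it does, then there are bands of rays which either shrink in both directions or consist of closed rays. In both cases the flow must satisfy infinitely many integral identities along each ray of the band. We prove that a small change of the equation of state makes these identities impossible.

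We use the mass coordinate $x\in[0,1]$. For shock-free flows the entropy is a given function $s(x)$, and pressure $p$ and velocity $u$ solve
\begin{equation}\label{sys}
\left.
\begin{array}{l}
\de_tu+\de_xp=0,\quad \sigma(p,x)^2\de_tp+\de_xu=0,\\
u(0,t)=u(1,t)=0,\\
p(x,t+T)=p(x,t),\quad u(x,t+T)=u(x,t).
\end{array}
\right\}
\end{equation}
Here $\sigma^2=-\de_pv(p,s(x))$, where $v$ is the specific volume, and the period $T>0$ is one of the unknowns. As in \cite{TY24}, the equation of state is supposed to be separable and genuinely nonlinear, i.e.
$$
\sigma(p,x)=a(p)b(x)\quad\mbox{with } a\in\A,\ b\in\B,
$$
where
\begin{align*}
\A&:=\{a\in C^\infty((0,\infty)):\ a>0,\ a'<0\},\\
\B&:=\{b\in C^\infty(\R):\ b>0,\ b(-x)=b(x)=b(x+2)\}.
\end{align*}
The function $b$ encodes the entropy profile. A polytropic gas has $a(p)=p^{-(\gamma+1)/2\gamma}$. For $a^0\in\A$ and $\bar p>0$ we denote by $\A(a^0,\bar p)$ the set of all $a\in\A$ which have the same Taylor series at $\bar p$ as $a^0$. With locally uniform convergence of all derivatives, $\A$, $\A(a^0,\bar p)$ and $\B$ are completely metrizable. Hence their residual subsets are dense.

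By a solution to \eqref{sys} we mean a $C^1$-solution with $p>0$ and with Lipschitz continuous first derivatives. We extend $p$ evenly and $u$ oddly to $2$-periodic functions of $x$. This gives a $C^{1,1}$-solution on the torus $\R/2\Z\times\R/T\Z$. A solution is called nontrivial if $p$ is not constant. The set of solutions carries the topology given by convergence of $T$ and uniform convergence of $p(x,Tt)$.

\subsection{Results for solutions of arbitrary amplitude}

The forward characteristics $x\mapsto t(x,\theta)$ of a solution and its rotation number $\rho$ are defined by
\begin{equation}\label{rot}
\de_xt=\sigma(p(x,t),x),\quad t(0,\theta)=\theta,\qquad
\rho:=\lim_{N\to\infty}\frac{t(2N,\theta)}{NT}.
\end{equation}
Thus $\rho$ is the mean round trip time of a ray, measured in periods. For $n\in\N$ we consider the bounds
\begin{equation}\label{bound}
1/n\le T\le n,\quad 1/n\le p\le n,\quad \|(p,u)\|_{C^{1,1}}\le n.
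\end{equation}

\begin{theorem}\label{main}
For every $b\in\B$ there exists a residual set $\G_b\subset\A$ with the following properties.

(i) {\bf no locking:} If $a\in\G_b$, then every nontrivial solution to \eqref{sys} has irrational rotation number.

(ii) {\bf rigidity of families:} If $a\in\G_b$, then $\rho$ is constant on every connected set of nontrivial solutions.

(iii) {\bf gaps:} If $a\in\G_b$ and $n\in\N$, then the rotation numbers of the solutions with \eqref{bound} and $\max p-\min p\ge1/n$ form a compact set which omits a neighborhood of each rational number.

(iv) {\bf prescribed Taylor series:} For all $a^0\in\A$ and $\bar p>0$ the set $\G_b\cap\A(a^0,\bar p)$ is residual in $\A(a^0,\bar p)$.
\end{theorem}

\subsection{Results for pure tones}

The acoustic modes of the rest state $(\bar p,0)$ are given by
\begin{equation}\label{SL}
\vp_m''+\om_m^2\sigma(\bar p,x)^2\vp_m=0,\quad \vp_m'(0)=\vp_m'(1)=0,\quad 0<\om_1<\om_2<\ldots
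\end{equation}
The eigenfunctions $\vp_m$ and the ratios $\om_i/\om_m$ depend on $b$ only. Following \cite{TY23,TY24}, we call the $m$th mode non-resonant if
\begin{equation}\label{nonres}
\om_i/\om_m\notin\Q\quad\mbox{for all } i\ne m.
\end{equation}
A branch bifurcating from the $m$th mode is a connected set of nontrivial solutions whose closure contains the rest state with period $2\pi l/\om_m$ for some $l\in\N$. We will also use the condition
\begin{equation}\label{twist}
2\int_0^1b\vp_m^2\,dx\int_0^1b^2\vp_m^2\,dx\ne\int_0^1b\,dx\int_0^1b^2\vp_m^4\,dx.
\end{equation}
It holds for all $m$ if $b$ is $C^1$-close to one (see Subsection \ref{modes}).

\begin{theorem}\label{branch}
(i) {\bf generic profiles:} For all $(a,b)$ in a residual subset of $\A\times\B$, no branch bifurcates from any mode of any rest state.

(ii) {\bf a given profile:} Let $b\in\B$, $\bar p>0$ and $m\in\N$ be given, and suppose \eqref{nonres} and \eqref{twist}. Then for all $a$ in a residual subset of $\A$ there is no continuous family of solutions $(p_\al,u_\al)$, $0<\al<\al_0$, with a fixed period $2\pi l/\om_m$, $l\in\N$, such that
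$$
\|p_\al-\bar p-\al\vp_m\cos\om_mt\|_{C^1}=O(\al^2).
$$
\end{theorem}

Theorem \ref{branch} leaves room for a Cantor family of solutions. The next theorem shows that a non-resonant mode may have no continuation even in that sense.

\begin{theorem}\label{none}
There exist $1$-periodic functions $b\in\B$, arbitrarily close to $b=1$, with the following properties.

(i) {\bf non-resonance:} The first mode satisfies \eqref{nonres}.

(ii) {\bf non-existence:} For every $a\in\G_b$ and $\bar p>0$ there exists $\eta>0$ such that \eqref{sys} has no solution with
\begin{equation}\label{cone}
|T-2\pi/\om_1|\le\eta,\quad
\|p-\bar p-\al\vp_1\cos(2\pi t/T)\|_\infty\le\eta|\al|,\quad 0<|\al|\le\eta.
\end{equation}
\end{theorem}

\subsection{Further remarks}

\begin{remark}
In \cite{TY23,TY24} the profile is given on an interval $[0,\ell]$ and is extended evenly with period $2\ell$. The solutions have period $4\ell$ in $x$, with $p$ even and $u$ odd. For $\ell=1/2$ they are solutions to \eqref{sys}, and the frequencies are those of \eqref{SL}. The family in \cite[Theorem 1.4]{TY24} is asserted to exist in a Sobolev space of any prescribed order above $5/2$, so for a smooth profile it is regular enough for our theorems. For small $\al$ it satisfies \eqref{cone}. Therefore Theorem \ref{none} is a counterexample to that statement and to \cite[Theorem 1.3]{TY23}.

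By Theorem \ref{main} (iv), the function $a$ can be taken arbitrarily close to a polytropic law and with the same Taylor series at $\bar p$. Since \eqref{cone} involves only pressures near $\bar p$, a cutoff makes $a$ equal to that law outside a small neighborhood of $\bar p$.
\end{remark}

\begin{remark}
The divisors in Theorem \ref{none} are not unusually small: $\mathrm{dist}(\om_m/\om_1,\Z)\ge\mathrm{const}/m$ for $m\ge2$, with a positive constant (see Remark \ref{divisors}).
\end{remark}

\begin{remark}
Our proof perturbs the function $a$. Hence it does not decide whether a particular law, for example the polytropic one, belongs to $\G_b$. It does not apply to discontinuous entropy profiles. We also make no claim about the existence of solutions with irrational rotation number.
\end{remark}

\begin{remark}
Several ingredients have earlier counterparts. The circle map generated by reflected characteristics goes back to John \cite{John}, and its locking is known to concentrate linear waves between moving walls \cite{Cooper}. Equation \eqref{ric} below is a form of the Riccati equation of Lax \cite{Lax} and of Chen and Young \cite{CY}. Estimate \eqref{dist} is Denjoy's distortion argument (cf. \cite{KH}). Smoothness along one family of characteristics in two-speed equations was studied by Rauch and Reed \cite{RR}. Kmit and Recke \cite{KR22,KR26} gain regularity of time-periodic solutions by integration along characteristics, under non-resonance conditions on the gain or loss over a round trip. We assume no such condition, and the closed characteristics may be arbitrarily degenerate.
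\end{remark}

Section \ref{large} contains the proof of Theorem \ref{main}. In Subsection \ref{char} we derive transport equations for the derivatives of $p$. In Subsection \ref{reg} we show that these derivatives exist in any locked band of characteristics. This gives, in Subsection \ref{apriori}, a bound for an integral of the $k$th derivative of $\log a$ in terms of lower derivatives. In Subsection \ref{tang} we find characteristics which are tangent to isobars, and in Subsection \ref{proofmain} we violate the bound on them. Theorems \ref{branch} and \ref{none} are proved in Section \ref{small}. The Appendix lists the known results which we use.

\section{Proofs for solutions of arbitrary amplitude}\label{large}

In this section $b\in\B$ is fixed. We write
$$
g:=\tfrac12\log a,\qquad \la(p,x):=\tfrac12\log\sigma(p,x)=g(p)+\tfrac12\log b(x).
$$
The symbols $\la_p$, $\la_x$ and $\sigma_p$ denote partial derivatives of these given functions. Note that $\la_p=g'<0$.

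\subsection{Equations along characteristics}\label{char}

Let a solution to \eqref{sys} be given. We introduce coordinates $(y,z)$ by following the backward characteristics which start on the forward characteristic $\theta=0$:
$$
x=y+z,\quad t=\tau(y,z),\qquad \tau_z=-\sigma,\quad \tau(y,0)=t(y,0).
$$
The function $\tau$ is locally $C^{1,1}$. Subscripts $y$ and $z$ denote total derivatives in these coordinates. We set
$$
K:=\frac{\tau_y+\sigma}{2\sigma},\qquad \Pi:=p_z-p_y,\qquad w_k:=\de_z^kp,\qquad D:=\de_y+(K-1)\de_z.
$$
In particular, $K(y,0)=1$ and $\la_z=\la_pw_1+\la_x$.

\begin{lemma}\label{basic}
The map $(y,z)\mapsto(x,t)$ is a diffeomorphism of $\R^2$, $K$ is positive, and $D=K(\de_x+\sigma\de_t)$. The functions $K$, $\Pi$ and $w_1$ are locally Lipschitz, and almost everywhere
\begin{gather}
K_z=\la_p\Pi-2K\la_z,\qquad \Pi_z=Kw_2-\Pi\la_z,\label{KP}\\
Dw_1=\Pi\la_z.\label{ric}
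\end{gather}
\end{lemma}

\begin{proof}
The chain rule gives $\de_z=\de_x-\sigma\de_t$ and $\de_y=\de_z+2\sigma K\de_t$. This yields the formula for $D$ and $\Pi=-2\sigma Kp_t$. Further,
\begin{equation}\label{sK}
(2\sigma K)_z=\sigma_z-\sigma_y=\sigma_p\Pi=-\sigma_pp_t\cdot2\sigma K.
\end{equation}
This is the first equation in \eqref{KP}, and it shows that $K>0$. The Jacobian of $(y,z)\mapsto(x,t)$ is $-2\sigma K$, and each backward characteristic meets the curve $\theta=0$ exactly once. So the map is a diffeomorphism.

In the new coordinates \eqref{sys} reads
$$
u_z=\sigma w_1,\qquad u_y=\sigma(w_1-2Kw_1+\Pi).
$$
We equate the mixed derivatives of $u$ and use \eqref{sK} and $\de_yw_1=w_2-\Pi_z$. The result is $2\sigma\Pi_z=2\sigma Kw_2-\sigma_z\Pi$, which is the second equation in \eqref{KP}. Finally, $Dw_1=Kw_2-\Pi_z=\Pi\la_z$.
\end{proof}

The forward characteristics are the curves $z=Z(y,\zeta)$ with $Z_y=K-1$ and $Z(0,\zeta)=\zeta$. Their spreading is measured by
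\begin{equation}\label{jdef}
j(y,\zeta):=Z_\zeta(y,\zeta)=\exp\int_0^yK_z(y',Z(y',\zeta))\,dy'.
\end{equation}
In the coordinates $(y,\zeta)$ we have $D=\de_y$ and $\de_\zeta=j\de_z$.

We will use polynomials in $K,\Pi,w_1,w_2,\ldots$ whose coefficients are polynomials in the partial derivatives of $\la$. We give the weight $i-1$ to $w_i$ and the weight zero to $K$ and $\Pi$. By \eqref{KP}, the operator $\de_z$ maps such polynomials to such polynomials, and it raises the weight by at most one.

\begin{lemma}\label{higher}
For each $k\ge2$ there is a polynomial $R_k$ in $K,\Pi,w_1,\ldots,w_{k-1}$ of weight at most $k-1$ with the following properties.

(i) The coefficients of $R_k-\Pi w_1^kg^{(k)}(p)$ contain derivatives of $g$ of order at most $k-1$ only.

(ii) If $w_k$ is locally bounded on a band of forward characteristics, then the functions
$$
Y_k:=j^{k+1}\sigma^{3/2}w_k,\qquad F_k:=j^{k+1}\sigma^{3/2}R_k
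$$
satisfy $DY_k=F_k$ along almost every characteristic of the band.
\end{lemma}

\begin{proof}
We have $D\de_z=\de_zD-K_z\de_z$. Hence \eqref{ric} and \eqref{KP} give
$$
Dw_2=3K\la_zw_2+R_2,\qquad R_2:=\Pi\left(g''(p)w_1^2+\la_{xx}-\la_z^2\right).
$$
By induction,
\begin{equation}\label{wk}
Dw_k=\big(3K\la_z-(k-2)K_z\big)w_k+R_k,
\end{equation}
where $R_{k+1}:=\de_zR_k+w_k\,\de_z\big(3K\la_z-(k-2)K_z\big)$. The statements about $R_k$ follow from this recursion. If $w_k$ is locally bounded, then $w_{k-1}$ and the right-hand side of its equation are Lipschitz in $\zeta$. So the step from $k-1$ to $k$ is justified by integrating that equation in $y$ and differentiating it in $\zeta$.

Finally, $D\la=K\la_z-\la_p\Pi$, hence $K_z+D\la=-K\la_z$. Therefore
$$
D\log(j^{k+1}\sigma^{3/2})=(k+1)K_z+3D\la=(k-2)K_z-3K\la_z,
$$
and (ii) follows from \eqref{wk}.
\end{proof}

\subsection{Additional regularity in locked bands}\label{reg}

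Suppose \eqref{bound}, and consider the band between the forward characteristics $\theta=-1/n$ and $\theta=0$. We call it locked if
\begin{equation}\label{wand}
\int_\R\big(t(x,0)-t(x,-1/n)\big)\,dx\le n
\end{equation}
or if there exist integers $1\le q\le n$ and $q'$ such that
\begin{equation}\label{closed}
t(2q,\theta)=\theta+q'T\quad\mbox{for all }\theta\in[-1/n,0].
\end{equation}
In the case \eqref{wand} we put $I:=\R$. In the case \eqref{closed} the functions $p$, $K$, $\Pi$, $Z$ and $j$ are $2q$-periodic in $y$, and $I$ denotes any interval of length $2q$.

By $C_k$, $k\ge2$, we denote constants which depend only on $k$, $n$, $b$, on an upper bound for $\|g\|_{C^k([1/n,n])}$ and on a positive lower bound for $|g'|$ on $[1/n,n]$.

The band has the form $0\le z\le J(y)$. The function $\tau(y,z)-t(y+z,-1/n)$ decreases in $z$ at a rate between $2\min\sigma$ and $2\max\sigma$. So $J(y)$ is comparable to $t(y,0)-t(y,-1/n)$, which is at most $T$. Consequently,
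\begin{equation}\label{J}
J\le C_2,\qquad J(0)\ge1/C_2,\qquad \int_IJ\,dy\le C_2.
\end{equation}
By \eqref{bound} and \eqref{sK}, the functions $K$, $1/K$, $\Pi$, $w_1$ and $w_2$ are bounded by $C_2$ in the band. By \eqref{KP}, so are $K_z$ and $K_{zz}$. Hence \eqref{jdef} and \eqref{J} show that the oscillation of $\log j(y,\cdot)$ is at most $C_2$. Since $\int_0^{J(0)}j\,d\zeta=J(y)$, we obtain the first of the estimates
\begin{equation}\label{dist}
J/C_2\le j\le C_2J,\qquad |j_\zeta|\le C_2\,j.
\end{equation}
The second one follows from the first by differentiating \eqref{jdef}.

\begin{lemma}\label{regular}
Suppose \eqref{bound} and one of the conditions \eqref{wand} and \eqref{closed}. Then for every $k\ge2$:

(i) The function $w_k$ exists and is continuous in the closed band.

(ii) Every monomial in $K,\Pi,w_1,\ldots,w_k$ of weight at most $k$ is bounded by $C_kJ^{-k-1}$, where the constant may also depend on the monomial.

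(iii) $\int_IF_k(y,0)\,dy=0$.
\end{lemma}

\begin{proof}
We first note that (ii) follows from
\begin{equation}\label{top}
|w_k|\le C_kJ^{-k-1}.
\end{equation}
For $k=2$ all factors are bounded. For $k\ge3$ we apply \eqref{interp} to $w_2$ on $[0,J(y)]$ and get
$$
|w_i|\le C_kJ^{-(k+1)(i-2)/(k-2)}\quad\mbox{for }2\le i\le k.
$$
In a monomial of weight at most $k$, the sum of the numbers $i-2$ over all factors $w_i$ with $i\ge2$ is at most $k-2$. Indeed, either there is at most one such factor, or there are at least two and $\sum(i-1)\le k$. This gives (ii).

{\it The case \eqref{wand}.} Put $e(y):=\min\{\int_{-\infty}^yJ,\int_y^\infty J\}$. We prove by induction that
\begin{equation}\label{ind}
|F_k|\le C_kJ,\qquad |Y_k|\le C_k\,e.
\end{equation}
By \eqref{J} and \eqref{dist} this implies \eqref{top}.

The width of the band is integrable and Lipschitz continuous, so $J(y)\to0$ for $|y|\to\infty$. We have $|Y_2|+|F_2|\le C_2J^3$. Integrating $DY_2=F_2$ from $-\infty$ and from $+\infty$, we get \eqref{ind} for $k=2$.

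Suppose \eqref{ind} for some $k$. Then Lemma \ref{higher} gives
$$
Y_k(y,\zeta)=\int_{-\infty}^yF_k(y',\zeta)\,dy'=-\int_y^\infty F_k(y',\zeta)\,dy'.
$$
By (ii), both $\de_zR_k$ and $R_{k+1}$ are bounded by $C_{k+1}J^{-k-1}$. Together with \eqref{dist} this yields $|\de_\zeta F_k|+|F_{k+1}|\le C_{k+1}J$. Hence $Y_k$ is Lipschitz in $\zeta$, and $|\de_\zeta Y_k|\le C_{k+1}e$. So $w_{k+1}$ exists almost everywhere, and the identity
$$
Y_{k+1}=\de_\zeta Y_k-Y_k\,\de_\zeta\log(j^{k+1}\sigma^{3/2})
$$
gives \eqref{ind} for $k+1$.

{\it The case \eqref{closed}.} Here $j$ and $J$ are bounded below by $1/C_2$. From $j(2q,\zeta)=1$ and \eqref{jdef} we get, by differentiation in $\zeta$,
\begin{equation}\label{flat}
\int_0^{2q}K_{zz}\,j\,dy=0\quad\mbox{for almost all }\zeta.
\end{equation}
By \eqref{KP}, $K_{zz}=-Kg'w_2+Q$, where $Q$ is a polynomial in $K,\Pi,w_1$ which contains at most second derivatives of $\la$. Lemma \ref{higher} gives
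\begin{equation}\label{w2}
w_2=j^{-3}\sigma^{-3/2}\Big(Y_2(0,\zeta)+\int_0^yF_2\,dy'\Big).
\end{equation}
Inserting this into \eqref{flat}, we obtain
\begin{equation}\label{Y2}
Y_2(0,\zeta)\int_0^{2q}\frac{Kg'}{j^2\sigma^{3/2}}\,dy
=\int_0^{2q}\Big(jQ-\frac{Kg'}{j^2\sigma^{3/2}}\int_0^yF_2\,dy'\Big)dy.
\end{equation}
The integral on the left is bounded away from zero because $g'<0$.

Now suppose that $w_1,\ldots,w_k$ are bounded by $C_k$. Then $w_1$, $\Pi$, $K$ and $K_z$ have $k-1$ bounded derivatives in $z$. By \eqref{jdef}, these functions and $j$ have $k-1$ bounded derivatives in $\zeta$. So do $Q$ and $F_2$, with bounds $C_{k+1}$. By \eqref{Y2} and \eqref{w2} the same holds for $w_2$. Hence $|w_{k+1}|\le C_{k+1}$, and \eqref{top} follows for all $k$.

In both cases all $w_k$ are locally bounded and $p$ is continuous. So \eqref{interp} gives (i), and $DY_k=F_k$ holds along every characteristic of the closed band. The function $Y_k(\cdot,0)$ vanishes at $\pm\infty$ in the first case and is periodic in the second. This proves (iii).
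\end{proof}

\subsection{A priori estimate}\label{apriori}

The point of the next lemma is that the constant does not depend on $g^{(k)}$.

\begin{lemma}\label{estimate}
Suppose \eqref{bound} and one of the conditions \eqref{wand} and \eqref{closed}. Then for all $k\ge3$
\begin{equation}\label{est}
\left|\int_I\left[j^{k+1}\sigma^{3/2}w_1^{k+1}g^{(k)}(p)\right]_{z=0}dy\right|\le C_{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
All functions are evaluated at $z=0$. Lemma \ref{higher} (i) and Lemma \ref{regular} (ii), with $k-1$ in place of $k$, give
$$
|R_k-\Pi w_1^kg^{(k)}(p)|\le C_{k-1}J^{-k}.
$$
Hence Lemma \ref{regular} (iii), \eqref{J} and \eqref{dist} yield
$$
\left|\int_Ij^{k+1}\sigma^{3/2}\,\Pi\,w_1^kg^{(k)}(p)\,dy\right|\le C_{k-1}.
$$
We have $\Pi=w_1-p_y$ and $p_yg^{(k)}(p)=\de_y\big(g^{(k-1)}(p)\big)$. So it remains to estimate
$$
\int_Ij^{k+1}\sigma^{3/2}w_1^k\,\de_y\big(g^{(k-1)}(p)\big)\,dy
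=-\int_Ig^{(k-1)}(p)\,\de_y\big(j^{k+1}\sigma^{3/2}w_1^k\big)\,dy.
$$
There are no boundary terms, by decay or by periodicity. By \eqref{ric} and \eqref{jdef} the last integrand is bounded by $C_{k-1}j^{k+1}$, and \eqref{est} follows.
\end{proof}

\subsection{Tangencies between characteristics and isobars}\label{tang}

We write $p_\pm:=p_x\pm\sigma p_t$. Thus $p_+$ is the derivative of $p$ along forward characteristics, and $p_-=w_1$. The reflection $x\mapsto-x$ turns $p_+$ into $-p_-$. A point with
$$
p=c,\qquad p_+=0,\qquad p_t\ne0
$$
is called a tangency at the level $c$.

\begin{lemma}\label{fold}
For every nontrivial solution to \eqref{sys} there exist an open interval $U$ and a continuous strictly monotone function $c:U\to(0,\infty)$ such that each forward characteristic $\theta\in U$ contains a tangency at the level $c(\theta)$.
\end{lemma}

\begin{proof}
By Theorem \ref{sard}, $p$ has a regular value between its minimum and its maximum. Let $\Gamma$ be a component of this level set on the torus. It is a closed $C^1$-curve, and we parametrize it by $(\dot x,\dot t)=(p_t,-p_x)$. Then \eqref{sys} gives $\dot u=p_x^2-\sigma^2p_t^2=p_+p_-$. Hence the integral of $p_+p_-$ over $\Gamma$ is zero.

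Suppose that neither $p_+$ nor $p_-$ takes both signs on $\Gamma$. Then $p_+p_-=0$ on $\Gamma$. The two factors have no common zero there, so one of them vanishes on all of $\Gamma$. After a reflection we may assume that it is $p_+$. Then $\Gamma$ is a closed forward characteristic on which $p$ is constant and $w_1\ne0$. After a time shift it is the curve $z=0$. There $\Pi=w_1$, and \eqref{ric} reads $\de_yw_1=w_1(\la_pw_1+\la_x)$. This means that
$$
\de_y\big(\sqrt\sigma/w_1\big)=-\la_p\sqrt\sigma>0,
$$
which is impossible on a closed curve.

So we may assume, again after a reflection, that $p_+$ takes both signs on $\Gamma$. For small $\delta>0$ choose an arc of $\Gamma$ on which $|p_+|\le\delta$ and at whose ends $p_+$ has opposite signs. Since $\nabla p\ne0$ on $\Gamma$, we have $p_t\ne0$ on this arc. Lift the arc to the plane, and put $\tilde p(x,\theta):=p(x,t(x,\theta))$. Then $\tilde p_x=p_+$, and $\tilde p_\theta\ne0$ on the arc. Hence the arc is a graph $\theta=\Theta(x)$, and $\Theta'$ has opposite signs at its ends. So $\Theta$ has a maximum or a minimum $\theta_*$ which is attained at interior points only.

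Let $[x_-,x_+]$ be a component of $\{\Theta=\theta_*\}$. We have $\tilde p_\theta\ne0$ in an open rectangle containing $[x_-,x_+]\times\{\theta_*\}$. Choose $x_1<x_-$ and $x_2>x_+$ such that the points $(x_i,\Theta(x_i))$ lie in this rectangle and $\Theta(x_i)\ne\theta_*$. Then the two numbers
$$
\tilde p(x_i,\theta_*)-\tilde p(x_-,\theta_*)=\tilde p(x_i,\theta_*)-\tilde p(x_i,\Theta(x_i)),\quad i=1,2,
$$
are nonzero and have the same sign. If they are positive, let $c(\theta)$ be the minimum of $\tilde p(\cdot,\theta)$ on $[x_1,x_2]$. Otherwise take the maximum. For $\theta$ near $\theta_*$ this extremum is attained at an interior point, which is a tangency. The function $c$ is continuous, and it is strictly monotone because $\tilde p_\theta\ne0$ in the rectangle.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

For $n\in\N$ and $c>0$ let $\E(n,c)$ be the set of all $a\in\A$ for which \eqref{sys} has a solution such that
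\begin{itemize}
\item \eqref{bound} and one of the conditions \eqref{wand} and \eqref{closed} hold,
\item the characteristic $\theta=0$ has a tangency at the level $c$ at some $x_*\in[-n,n]$, and $|p_t|\ge1/n$ at this point.
\end{itemize}

\begin{lemma}\label{nowhere}
The set $\E(n,c)$ is closed and nowhere dense in $\A$. If $c\ne\bar p$, then $\E(n,c)\cap\A(a^0,\bar p)$ is nowhere dense in $\A(a^0,\bar p)$.
\end{lemma}

\begin{proof}
Let a sequence in $\E(n,c)$ converge in $\A$. By \eqref{bound}, a subsequence of the corresponding solutions converges locally in $C^1$, together with the periods, the points $x_*$ and the characteristics. The limit is a solution with the required properties. For \eqref{wand} this follows from Fatou's lemma. In \eqref{closed} only finitely many pairs $(q,q')$ occur. So $\E(n,c)$ is closed.

Now let $a=e^{2g}\in\A$ and a neighborhood of $a$ be given. Fix a cutoff function $\chi\in C_c^\infty((0,\infty))$ with $\chi=1$ near $c$. If $c\ne\bar p$, let $\chi$ vanish near $\bar p$. There is an odd number $k\ge3$ such that the neighborhood contains $e^{2(g+h)}$ whenever $h$ is smooth, supported in $\mathrm{supp}\,\chi$ and small in $C^{k-1}$.

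Take $\psi\in C_c^\infty(\R)$ with $\psi\ge0$ and $\psi=1$ on $[-1,1]$. For small $\delta>0$ define $H_\delta$ by
$$
H_\delta^{(k)}(p)=\frac1\delta\,\psi\Big(\frac{p-c}{\delta}\Big),\qquad H_\delta(p)=0\ \mbox{ for }p\le c/2.
$$
Put $g_\delta:=g+\ve\chi H_\delta$. The functions $\chi H_\delta$ are bounded in $C^{k-1}$, uniformly in $\delta$. So we can fix $\ve>0$ such that $a_\delta:=e^{2g_\delta}$ lies in the given neighborhood and $|g_\delta'|\ge|g'|/2$ for all small $\delta$. If $a\in\A(a^0,\bar p)$ and $c\ne\bar p$, then $a_\delta\in\A(a^0,\bar p)$. Moreover,
\begin{equation}\label{spike}
g_\delta^{(k)}(p)\ge\frac\ve\delta\,\psi\Big(\frac{p-c}{\delta}\Big)-C\quad\mbox{for }p\in[1/n,n].
\end{equation}
Here and below $C$ denotes positive constants which do not depend on $\delta$.

Suppose that $a_\delta\in\E(n,c)$, and take a corresponding solution. In the case \eqref{closed} let $I$ be centered at $x_*$. The constant in Lemma \ref{estimate} does not depend on $\delta$. Since $k$ is odd, the factor $j^{k+1}\sigma^{3/2}w_1^{k+1}$ in \eqref{est} is nonnegative. Its integral over $I$ is at most $C$. Hence \eqref{est} and \eqref{spike} give
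\begin{equation}\label{contra}
\frac\ve\delta\int_I\Big[j^{k+1}\sigma^{3/2}w_1^{k+1}\,\psi\Big(\frac{p-c}{\delta}\Big)\Big]_{z=0}dy\le C.
\end{equation}
At $y=x_*$ we have $p=c$, $p_y=0$ and $|w_1|=2\sigma|p_t|\ge1/C$. By \eqref{bound}, the functions $p_y(\cdot,0)$ and $w_1(\cdot,0)$ have Lipschitz constant at most $C$. So $|p-c|\le\delta$ and $|w_1|\ge1/C$ on an interval $|y-x_*|\le\sqrt\delta/C$. On this interval also $j\ge1/C$, by \eqref{jdef}. Thus the left-hand side of \eqref{contra} is at least $\ve/(C\sqrt\delta)$. This is a contradiction for small $\delta$, hence $a_\delta\notin\E(n,c)$.
\end{proof}

Now let $\G_b$ be the set of all $a\in\A$ for which every nontrivial solution has irrational rotation number. Let $S$ be any countable dense subset of $(0,\infty)$. We claim that
\begin{equation}\label{cover}
\A\setminus\G_b\subset\bigcup_{n\in\N,\ c\in S}\E(n,c).
\end{equation}

Take a nontrivial solution with rotation number $q'/q$. Then the increasing map $G(\theta):=t(2q,\theta)-q'T$ has a nonempty $T$-periodic set of fixed points. Let $U$ be the interval from Lemma \ref{fold}. If $G$ is the identity on $U$, put $U':=U$. Otherwise $U$ contains a point which is not fixed. A small open interval $U'\subset U$ around this point has pairwise disjoint images $G^i(U')$, $i\in\Z$, which lie between two fixed points. So the sum of their lengths is finite. By Gronwall's inequality, the band of the characteristics $\theta\in U'$ has finite area.

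In both cases there exists $\theta\in U'$ with $c(\theta)\in S$. After a time shift we have $\theta=0$. Then the solution has the two properties which define $\E(n,c(0))$, provided $n$ is large. This proves \eqref{cover}.

By \eqref{cover} and Lemma \ref{nowhere}, the set $\G_b$ is residual, and (i) holds by definition. Choosing $S$ with $\bar p\notin S$, we get (iv). Assertion (ii) follows from (i) and from the continuity of $\rho$ (see Theorem \ref{circle}). The solutions in (iii) are nontrivial and form a compact set, so (iii) follows in the same way. \qed

\section{Proofs for pure tones}\label{small}

When $a$ and $\bar p$ are fixed, we rescale $t$ and $u$ so that $a(\bar p)=1$. We write
$$
a_1:=\frac{a'(\bar p)}{a(\bar p)}<0,\qquad a_2:=\frac{a''(\bar p)}{a(\bar p)},\qquad r:=p-\bar p.
$$
Eliminating $u$ from \eqref{sys}, we get
\begin{equation}\label{wave}
r_{xx}=b^2W(r)_{tt},\qquad
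W(r):=\int_0^ra(\bar p+r')^2\,dr'=r+a_1r^2+\frac{a_2+a_1^2}{3}\,r^3+O(r^4).
\end{equation}
The mean value over the torus is denoted by $\langle\cdot\rangle$.

\subsection{Rotation numbers of the linear modes}\label{modes}

The rest state with period $2\pi l/\om_m$ has rotation number $\rho_m(b)/l$, where
$$
\rho_m(b):=\frac{\om_m}{\pi}\int_0^1\sigma(\bar p,x)\,dx
$$
depends on $b$ only. The eigenvalues of \eqref{SL} are simple. So $\rho_m$ is continuously differentiable, and the usual perturbation formula gives
\begin{equation}\label{grad}
\frac{d}{d\ve}\log\rho_m(b+\ve\beta)\Big|_{\ve=0}=\int_0^1\beta\,\Phi_m\,dx,\qquad
\Phi_m:=\frac{1}{\int_0^1b\,dx}-\frac{b\vp_m^2}{\int_0^1b^2\vp_m^2\,dx}.
\end{equation}
Since $\vp_m$ has a zero, $\Phi_m$ does not vanish identically. Hence
\begin{equation}\label{dense}
\{b\in\B:\ \rho_m(b)\in\Q\}\ \mbox{ is dense in }\B\mbox{ for every }m.
\end{equation}

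Now let $\|b-1\|_{C^1}<\delta$ with small $\delta$. The Pr\"ufer substitution $\sqrt b\,\vp_m=A\cos\vartheta$, $\vp_m'=-\om_m\sqrt b\,A\sin\vartheta$ gives
$$
\vartheta'=\om_mb-\frac{b'}{2b}\sin2\vartheta,\qquad \frac{A'}{A}=\frac{b'}{2b}\cos2\vartheta,\qquad \vartheta(0)=0,\quad\vartheta(1)=m\pi.
$$
Normalize by $A(0)=1$, and put $\xi(x):=\int_0^xb\big/\int_0^1b$. Then, uniformly in $m$,
\begin{equation}\label{asym}
\rho_m=m+O(\delta),\quad \vp_m=\cos m\pi\xi+O(\delta),\quad \Phi_m=-\cos2m\pi\xi+O(\delta).
\end{equation}
In particular, the two sides of \eqref{twist} are $1/2+O(\delta)$ and $3/8+O(\delta)$.

\subsection{Proof of Theorem \ref{branch}}

(i) For $l,m,n\in\N$ consider the set of all $(a,b)$ for which there is a solution with \eqref{bound}, with $\max p-\min p\ge1/n$ and with $\rho=\rho_m(b)/l$. This set is closed, by the Arzel\`a--Ascoli theorem and the continuity of $\rho$ and $\rho_m$. It contains no pair with $\rho_m(b)\in\Q$ and $a\in\G_b$. Such pairs are dense by \eqref{dense} and Theorem \ref{main}. So the set is nowhere dense.

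Hence, for $(a,b)$ in a residual set, no nontrivial solution has one of the rotation numbers $\rho_m(b)/l$. The same argument, with a fixed rational number in place of $\rho_m(b)/l$, shows that the pairs with $a\in\G_b$ form a residual set. Take $(a,b)$ in both sets. On a branch which bifurcates from the $m$th mode, $\rho$ would be constant by Theorem \ref{main} (ii). By continuity it would be equal to some $\rho_m(b)/l$. So there is no such branch.

(ii) Let $a\in\G_b$, and suppose that such a family exists. For small $\al$ its members are nontrivial. So their rotation number is constant and irrational, and it equals its limit $\rho_m/l$. By \eqref{rot}, the mean slope of the characteristics is therefore $\langle b\rangle$ for all small $\al$. We show that this forces a relation between $a_1$ and $a_2$. By $\kappa_1,\kappa_2,\kappa_3$ we denote numbers which depend only on $b$ and on the eigenfunction.

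Write $\om=\om_m$, $\vp=\vp_m$, $P=\vp\cos\om t$ and $r=\al P+\al^2r_\al$. The functions $r_\al$ are bounded in $C^1$. Along a sequence $\al\to0$ they converge uniformly to a function $r_0$. By \eqref{wave},
$$
(\de_x^2-b^2\de_t^2)r_0=a_1b^2(P^2)_{tt}
$$
in the sense of distributions. We expand in Fourier series in $t$ and use \eqref{nonres}. This gives
$$
r_0=\mu_0+\vp(\mu_1\cos\om t+\mu_2\sin\om t)+a_1f(x)\cos2\om t
$$
with constants $\mu_i$, where $f$ is the unique even $2$-periodic solution to $f''+4\om^2b^2f=-2\om^2b^2\vp^2$.

Testing \eqref{wave} with $P$ yields $\langle b^2(W(r)-r)P\rangle=0$. We have $\langle b^2P^3\rangle=0$. Dividing by $\al^3$ and passing to the limit, we get
$$
2a_1\langle b^2P^2r_0\rangle+\frac{a_2+a_1^2}{3}\langle b^2P^4\rangle=0,
$$
that is,
\begin{equation}\label{mean}
a_1\mu_0=-a_2\frac{\langle b^2\vp^4\rangle}{8\langle b^2\vp^2\rangle}+\kappa_1a_1^2.
\end{equation}

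Since $\rho_m\notin\Z$, the equation $V_x+bV_t=bP$ has a solution $V=\mathrm{Re}(V_1(x)e^{i\om t})$ with $2$-periodic $V_1$. Along the characteristics of $p_\al$ we have, uniformly on the torus,
$$
\frac{d}{dx}\big(t-\al a_1V(x,t)\big)=b+\al^2\Psi+o(\al^2),\qquad
\Psi:=b\Big(a_1r_0+\frac{a_2}{2}P^2-a_1^2PV_t\Big).
$$
We integrate this with respect to an invariant probability measure of the characteristic flow. The left-hand side gives the mean slope $\langle b\rangle$, and so does the term $b$. Hence the integral of $\Psi$ tends to zero as $\al\to0$.

Any weak limit of these measures is invariant for the flow $dt/dx=b(x)$. This flow is conjugate, by an area preserving shear, to a linear flow with the irrational rotation number $\rho_m/l$. So the limit is the normalized Lebesgue measure, and $\langle\Psi\rangle=0$. This means that
$$
a_1\mu_0\langle b\rangle+\frac{a_2}{4}\langle b\vp^2\rangle=\kappa_2a_1^2.
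$$
Inserting \eqref{mean}, we arrive at
$$
a_2\Big(2\langle b\vp^2\rangle\langle b^2\vp^2\rangle-\langle b\rangle\langle b^2\vp^4\rangle\Big)=\kappa_3a_1^2.
$$
By \eqref{twist}, this equation defines a closed nowhere dense subset of $\A$. Its complement in $\G_b$ is the required residual set. \qed

\subsection{Proof of Theorem \ref{none}}

(i) Fix a small $\delta>0$, and let $\mathcal H$ be the set of all $1$-periodic $b\in\B$ with $\|b-1\|_{C^1}<\delta$ and $\rho_1(b)=1$. It contains $b=1$. It is locally closed in $\B$, so it is a Baire space.

For $b\in\mathcal H$ the functions $\Phi_m$ are smooth, even and $1$-periodic. By \eqref{asym}, $\Phi_1$ and $\Phi_m$ are linearly independent for every $m\ge2$. So by \eqref{grad} the map
$$
(\ve_1,\ve_2)\mapsto(\rho_1,\rho_m)(b+\ve_1\Phi_1+\ve_2\Phi_m)
$$
is a local diffeomorphism at zero. Hence each level set of $\rho_m$ is nowhere dense in $\mathcal H$. It follows that, for all $b$ in a dense subset of $\mathcal H$, the numbers $\om_m/\om_1=\rho_m(b)$ are irrational for all $m\ge2$. We fix such a function $b$.

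(ii) Suppose that a solution satisfies \eqref{cone} with small $\eta$. It is nontrivial. Write $\om=\om_1$, $\nu=2\pi/T$ and $P=\vp_1\cos\nu t$. Testing \eqref{wave} with $P$ gives
$$
(\om^2-\nu^2)\langle b^2rP\rangle=\nu^2\langle b^2(W(r)-r)P\rangle.
$$
The right-hand side is $O(\eta\al^2)$, because $\langle b^2P^3\rangle=0$. Further, $\langle b^2rP\rangle=\al(\langle b^2P^2\rangle+O(\eta))$. Therefore $\nu-\om=O(\eta\al)$. Since $\rho_1=1$, this means that
$$
\int_0^2b\,dx=\frac{2\pi}{\om}=T+O(\eta\al).
$$
For $x\in[0,2]$ we have $t(x,\theta)=\theta+\int_0^xb+O(\al)$, hence $\nu t(x,\theta)=\nu\theta+\pi\xi(x)+O(\al)$. We insert this into \eqref{rot} and use \eqref{asym}:
\begin{align*}
t(2,\theta)-\theta-T
&=\al a_1\int_0^2b\,\vp_1\cos(\nu\theta+\pi\xi)\,dx+O(\eta\al)\\
&=\al a_1\big(\cos\nu\theta+O(\delta)\big)+O(\eta\al).
\end{align*}
The constant in $O(\delta)$ is absolute. So for small $\delta$ and $\eta$ the right-hand side has opposite signs at $\theta=0$ and $\theta=T/2$. Hence $t(2,\theta)=\theta+T$ for some $\theta$, and the rotation number equals one. For $a\in\G_b$ this contradicts Theorem \ref{main} (i). \qed

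\begin{remark}\label{divisors}
In the variable $\xi$, the function $\sqrt b\,\vp_m$ is a Neumann eigenfunction of $-d^2/d\xi^2+(\sqrt b)_{\xi\xi}/\sqrt b$ on $[0,1]$, with eigenvalue $\pi^2\rho_m^2$. The mean value of this potential is $\mu:=\int_0^1\big((\sqrt b)_\xi/\sqrt b\big)^2d\xi$. It is positive, because the function $b$ chosen above is not constant. The classical eigenvalue asymptotics give $\rho_m=m+\mu/(2\pi^2m)+o(1/m)$. Since no $\rho_m$ with $m\ge2$ is an integer, we get $\inf_{m\ge2}m\,\mathrm{dist}(\om_m/\om_1,\Z)>0$.
\end{remark}

\section{Appendix}

The following facts about circle maps can be found in \cite[Chapters 4 and 11]{KH}. We apply them to the map $\theta\mapsto t(2,T\theta)/T$, which depends continuously on the solution and on $(a,b)$.

\begin{theorem}\label{circle}
Let $F$ be an increasing homeomorphism of $\R$ with $F(\theta+1)=F(\theta)+1$. Then the limit $\lim_{N\to\infty}F^N(\theta)/N$ exists, does not depend on $\theta$, and is continuous with respect to uniform convergence of $F$. It equals $q'/q$ if and only if $F^q(\theta)=\theta+q'$ for some $\theta$. An irrational linear flow on the two-dimensional torus has exactly one invariant probability measure.
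\end{theorem}

The next result is a special case of the version of Sard's theorem due to Bates \cite{Bates}. For $C^2$-solutions the classical theorem is sufficient.

\begin{theorem}\label{sard}
The set of critical values of a $C^{1,1}$-function $\R^2\to\R$ has Lebesgue measure zero.
\end{theorem}

Finally, we use the Landau--Kolmogorov inequality on an interval of length $J$. If $f\in W^{N,\infty}(0,J)$ with $N\ge1$ and $0\le i\le N$, then
\begin{equation}\label{interp}
\|f^{(i)}\|_\infty\le C\left(\|f\|_\infty^{1-i/N}\|f^{(N)}\|_\infty^{i/N}+J^{-i}\|f\|_\infty\right),
\end{equation}
where $C$ depends on $N$ only.

\end{document}
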